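# Surface Photoemission from a Soft Metal Edge without a Multipole Plasmon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hydrodynamic response of a simple-metal surface with a soft density profile is studied at complex frequency. For the Fermi profile of any width $\delta$, and for an infinite-dimensional family that contains it, we prove that the long-wavelength screened field has no multipole pole, either sharp or damped. For the Fermi profile the proof includes density-dependent damping, and the undamped surface absorption obeys the sharp bound $\mathrm{Im}\,d_\perp<\pi\delta$. The absorption spectrum still has a peak below the plasma frequency. This peak moves down as the angle of incidence grows, but a true multipole peak does the same. Thus the numerical suggestion of Natschläger *et al.*, that the main peak of this model is not a multipole mode, becomes a theorem, although their angular test cannot establish it.

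### 1. Introduction

The photoyield of a simple metal has a maximum near $0.8\,\omega_p$, where $\omega_p$ is the bulk plasma frequency [1,2]. It is usually assigned to the multipole surface plasmon. Bennett [3] obtained this mode from hydrodynamics, Dobson and Harris [4] located it for aluminum as a complex pole of the density-functional response, and it has been observed in electron scattering from alkali metals [5].

In hydrodynamic theory the mode depends on the surface profile [6]. Schwartz and Schaich [7] argued that such a theory reproduces the measured yield only when it contains the mode. Natschläger *et al.* [8] then integrated the equations numerically for a Fermi profile fitted to aluminum and found a peak at $0.77\,\omega_p$. Since the peak moved with the angle of incidence, they concluded that it need not be a multipole mode.

A spectrum computed at real frequencies does not settle this question. The density tail carries energy away, so a mode would be a complex pole and could be broad. Later work has treated gradient-corrected hydrodynamics numerically [9] and soft profiles without pressure in closed form [10]. The recent rigorous theory of nonlocal plasmons assumes a uniform density behind a hard wall [11]. We know of no earlier proof that excludes multipole resonances for a soft profile.

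Here we show that the model of Ref. [8] has no multipole pole, for any surface width and any bulk density (Theorem 1). Without damping its absorption stays below the value for a fluid without pressure (Theorem 2). A peak is present nevertheless, and its angular drift is of optical origin (Theorem 3).

The method is the Green identity for a differential equation in the complex domain [12], used in the spirit of complex scaling [13]. The new step is a path through a complex singularity of the density, along which the identity has a definite sign.

Section 2 formulates the problem, Sec. 3 analyzes the screened field, and Sec. 4 draws the consequences for the spectrum. The asymptotic solutions and retardation are treated in Appendix A.

### 2. Photoemission Formulation

Let the ground-state density be $\tilde n_0\nu(z)$, where $\nu$ decreases from 1 in the metal to 0 in vacuum. As in Ref. [8], the pressure coefficient is $\beta=\frac35v_F^2(z)$ and the damping rate is $\gamma\omega_p(z)$. The value used there is $\gamma=1/50$.

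We measure frequencies in units of the bulk $\omega_p$ and lengths in units of $\lambda=\tilde\beta^{1/2}/\omega_p$, with $\tilde\beta$ the bulk value of $\beta$. Let $\mathbf P$ be $4\pi$ times the polarization. The linearized equation of motion is

$$-\Omega^2\mathbf P=\nu\mathbf E+\nu\nabla H,\qquad H=\nu^{-1/3}\nabla\cdot\mathbf P,\qquad \Omega^2=\omega(\omega+i\gamma\nu^{1/2}). \tag{1}$$

Here the terms $n_1\mathbf E_0-\beta_0\nabla n_1-\beta_1\nabla n_0$ of Ref. [8] have been combined into $-n_0\nabla(\beta_0n_1/n_0)$.

For *p*-polarized light at angle $\theta$ the fields vary as $e^{iqx-i\omega t}$, with $q=a\omega\sin\theta$ and $a=\tilde\beta^{1/2}/c$. For aluminum $a\approx0.005$. Let $E$ be the tangential electric field and $D$ the normal displacement. Maxwell's equations and Eq. (1) give

$$\begin{aligned}P_z'&=\nu^{1/3}H-iqP_x, & H'&=(1-\Omega^2/\nu)P_z-D,\\ D'&=-iq(E+P_x), & E'&=-iq(P_z+D\cot^2\theta),\end{aligned}\tag{2}$$

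where $P_x=-\nu(E+iqH)/\Omega^2$. This is the fourth-order system of Ref. [8] in other variables. That calculation cut the tail at $\nu=10^{-8}$. We keep the whole tail and fix the solution by causality.

In the long-wavelength limit $a\to0$, which is justified in Appendix A, $D$ and $E$ are constant across the surface. Writing $(P_z,H)=D\,(p,h)$, we have

$$p'=\nu^{1/3}h,\qquad h'=(1-\Omega^2/\nu)p-1. \tag{3}$$

The angle has dropped out, and the screened field is $E_z=D(1-p)$. In the bulk $p\to\kappa^{-2}$, where $\kappa^2=1-\omega(\omega+i\gamma)$ and $\mathrm{Re}\,\kappa>0$. The centroid of the induced charge [14] is

$$d_\perp(\omega)=\int_{-\infty}^{\infty}[\kappa^2p-\Theta(-z)]\,dz. \tag{4}$$

A multipole plasmon is a pole of this response, continued from the upper half of the $\omega$ plane through the interval $0<\omega<1$.

For unit incident amplitude, $D$ has the Fresnel value

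$$D=\frac{2\epsilon\sin\theta\cos\theta}{\epsilon\cos\theta+\varkappa},\qquad \epsilon=1-\frac1{\omega(\omega+i\gamma)},\qquad \varkappa=(\epsilon-\sin^2\theta)^{1/2}, \tag{5}$$

with $\mathrm{Im}\,\varkappa>0$. For $\gamma=0$ and $0<\omega<1$ this gives $|D|^2=4\kappa^2\cos^2\theta/(\cot^2\theta+\rho)$, where $\rho=\omega^2/(1-\omega^2)$.

To leading order, the amplitude for emission along the normal is $D$ times a matrix element that does not depend on $\theta$. The yield per photon therefore has the form

$$Y(\omega,\theta)=\frac{T(\omega)\cos\theta}{\cot^2\theta+\rho(\omega)}. \tag{6}$$

The absorbed fraction of the light, $a\omega|D|^2\int\mathrm{Im}\,p\,dz/\cos\theta$, has the same form with

$$T=4a\omega\,\mathrm{Im}\,d_\perp. \tag{7}$$

This factorization is due to Feibelman [14]. It also holds for a microscopic jellium surface, with a different $T$.

### 3. Screening of the Photon Field

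We use $w=\nu^{-1/3}$ as the coordinate, so that the physical axis is $1<w<\infty$. A profile is specified by a function $G$ through

$$dz=\frac{wG(w)}{w^2-1}\,dw. \tag{8}$$

We call the profile *admissible* if:

- $G$ is holomorphic on the quadrant $0\le\arg w\le\pi/2$, $w\ne0$, and bounded near $w=0$;
- $G>0$ on the positive axis, and $G=G_\infty+O(|w|^{-2})$ at infinity with $G_\infty>0$;
- $0\le\arg G\le\pi/2$ on the positive imaginary axis.

For $\nu=(1+e^{z/\delta})^{-m}$ one finds

$$G=k\delta\,\frac{1-w^{-2}}{1-w^{-k}},\qquad k=3/m. \tag{9}$$

On the imaginary axis the numerator is positive and the denominator is $1+|w|^{-k}e^{i\pi(1-k/2)}$. These profiles are therefore admissible for $1\le m\le3/2$. So is every positive linear combination of their functions $G$. The Fermi profile is $m=1$.

The homogeneous part of Eq. (3) becomes

$$dp=\frac hw\,dz,\qquad dh=Wp\,dz,\qquad W=1-\omega^2w^3-i\gamma\omega w^{3/2}. \tag{10}$$

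As a system in $w$, its only finite singular point in the quadrant, apart from the origin, is $w=1$. At the origin its coefficients are bounded, so every solution is continuous there. We may thus integrate through $w=0$, where the density is infinite. For the Fermi profile this is the point $z=i\pi\delta$.

Two solutions are needed. The point $w=1$ is a regular singularity, and its Frobenius solution $p_-\sim e^{\kappa z}$ decays into the metal. It is proportional to $(w-1)^{\kappa G(1)/2}$, so it vanishes as $w\to1$ from any direction. For $\mathrm{Re}\,\omega>0$, Appendix A gives a second solution with

$$p_+\sim w^{-1}e^{i\omega G_\infty w},\qquad h_+\sim i\omega w\,e^{i\omega G_\infty w} \tag{11}$$

throughout the quadrant. This is a sound wave traveling out along the tail. For $\mathrm{Im}\,\omega>0$ it is the only solution whose kinetic energy in the tail is finite.

Let $J(\omega)=p_+h_--p_-h_+$ be the Wronskian. The causal solution of Eq. (3) is

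$$p(w)=\frac1J\left[p_+(w)\int_1^wp_-\,dz+p_-(w)\int_w^{i\infty}p_+\,dz\right], \tag{12}$$

where the limits refer to $w$.

Write $\omega=|\omega|e^{-i\alpha}$ and define

$$\mathcal D_\gamma=\{\mathrm{Re}\,\omega>0\}\setminus\{|\omega|\ge1,\ 0\le\sin\alpha\le\gamma/2\}. \tag{13}$$

For $\gamma=0$ this is the whole right half-plane, cut along the bulk plasmon continuum $[1,\infty)$. For every $\gamma$ it contains the right half of the unit disc.

The bulk cut $\kappa^2\le0$ is the half-line $\mathrm{Im}\,\omega=-\gamma/2$, $|\omega|\ge1$, which lies outside $\mathcal D_\gamma$. Hence $\kappa$, $p_\pm$, $J$ and the bracket in Eq. (12) are holomorphic in $\mathcal D_\gamma$. A pole can arise only from a zero of $J$.

**Theorem 1.** *Let the profile be admissible with $\gamma=0$, or let it be the Fermi profile with $0\le\gamma\le1$. Then $J$ has no zero in $\mathcal D_\gamma$. The screened field at each $z$ and the function $d_\perp$ are holomorphic there.*

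*Proof.* Suppose $J=0$, so that $p=p_-$ is a nonzero multiple of $p_+$. Along any path in the quadrant, Eq. (10) gives

$$\omega^{-1}d(\bar ph)=\omega^{-1}|h|^2\,\overline{dz/w}+\left(\omega^{-1}-\omega w^3-i\gamma w^{3/2}\right)|p|^2dz. \tag{14}$$

Take a path that starts at $w=1$ and ends along a ray on which $\mathrm{Im}(\omega w)>0$. Then $\bar ph$ vanishes at both ends, and the right side integrates to zero. We contradict this in three cases.

Let $C(\varphi)$ be the path that runs along the real axis from $w=1$ *down to* $w=0$ and then out along the ray $\arg w=\varphi$. By Eq. (8), $dz>0$ on its first segment.

(a) *$\alpha<0$.* Use the physical axis. The coefficients of $|h|^2$ and $|p|^2$ both have negative imaginary parts, so the integral is not zero.

(b) *$\sin\alpha\ge\gamma/2$.* Use $C(\pi/2)$, which is allowed because $\mathrm{Re}\,\omega>0$. On the segment, the coefficient of $|h|^2$ has argument $\alpha\in[0,\pi/2)$. The bracket has imaginary part

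$$\left(|\omega|^{-1}+|\omega|w^3\right)\sin\alpha-\gamma w^{3/2}\ \ge\ (2\sin\alpha-\gamma)\,w^{3/2}\ \ge\ 0 .$$

On the ray $w=it$ we have $dz=Gt\,dt/(1+t^2)$. The right side of Eq. (14) is

$$\left[\frac{i\bar G}{\omega}|h|^2+\left(\omega^{-1}+i\omega t^3+\gamma t^{3/2}e^{i\pi/4}\right)Gt\,|p|^2\right]\frac{dt}{1+t^2}.$$

With $\chi=\arg G\in[0,\pi/2]$, its four terms have the arguments

$$\tfrac\pi2-\chi+\alpha,\qquad \chi+\alpha,\qquad \tfrac\pi2+\chi-\alpha,\qquad \tfrac\pi4+\chi .$$

All four lie in $[0,\pi]$. Since $\chi\to0$ as $t\to\infty$, the third is strictly inside this interval for large $t$, where $p\neq0$ by Eq. (11). The integral therefore has a positive imaginary part.

(c) *$0\le\sin\alpha<\gamma/2$ and $|\omega|<1$.* This case occurs only for the damped Fermi profile, and $\alpha<\pi/6$. Use $C(\pi/3)$. Here $w^3$ is real and $dz=\delta\,d(w^3)/(w^3-1)$ is positive on the entire path.

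The coefficient of $|h|^2$ has argument $\alpha$ on the segment and $\alpha+\pi/3<\pi/2$ on the ray. On the segment the bracket has real part $(|\omega|^{-1}-|\omega|w^3)\cos\alpha>0$. On the ray $w=te^{i\pi/3}$ it equals $\omega^{-1}+\omega t^3+\gamma t^{3/2}$, whose real part is also positive. The integral therefore has a positive real part.

The three cases cover $\mathcal D_\gamma$, so $J\neq0$ and Eq. (12) is holomorphic.

It remains to consider $d_\perp$. The bulk part of Eq. (4) converges exponentially. In any sector with $\mathrm{Im}(\omega w)\ge c|w|$, Eq. (12) gives $p=O(|w|^{-3})$ and $h=O(|w|^{-1})$; see Appendix A. For $\mathrm{Im}\,\omega>0$ the tail of the integral can thus be turned onto the imaginary $w$ axis. There it converges locally uniformly in all of $\mathcal D_\gamma$. ∎

The path $C(\pi/3)$ also determines the size of the absorption.

**Theorem 2.** *For the Fermi profile with $\gamma=0$, every $\delta>0$ and every $0<\omega<1$,*

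$$\pi\delta-\frac{9}{40\,\delta\,(1-\omega^2)\,\omega^{2/3}}\ \le\ \mathrm{Im}\,d_\perp\ <\ \pi\delta. \tag{15}$$

*In particular, the constant $\pi$ cannot be reduced.*

*Proof.* Put $u=1/W=1/(\kappa^2-\omega^2e^{z/\delta})$ and $R=p-u$. The function $u$ is the response without pressure [10]. For $\mathrm{Im}\,\omega>0$, direct integration gives $\int[\kappa^2u-\Theta(-z)]dz=\delta\ln\epsilon$.

For these frequencies $W$ has no zero in $0\le\arg w\le\pi/3$, and $R$ vanishes as a power at $w=1$ and at infinity. We may therefore move $\int R\,dz$ onto $C(\pi/3)$ and then let $\omega$ become real:

$$d_\perp=\delta(\ln|\epsilon|+i\pi)-\kappa^2Q,\qquad Q=-\int_{C(\pi/3)}R\,dz. \tag{16}$$

On this path $dz>0$ and $W\ge\kappa^2>0$, so $u$ is real. Equation (3) reads $h'=WR$ and $R'=h/w-u'$. Integrating by parts twice, with vanishing end terms, we obtain

$$Q=-\int uh'\,dz=\int u'h\,dz,\qquad \int W|R|^2dz=\int\bar Rh'\,dz=Q-\int\frac{|h|^2}{\bar w}\,dz .$$

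Hence

$$Q=\int\left(\frac{|h|^2}{\bar w}+W|R|^2\right)dz. \tag{17}$$

The argument of $1/\bar w$ is 0 on the segment and $\pi/3$ on the ray. Moreover, $h$ cannot vanish identically on the ray, because $u$ is not constant. Thus $0<\arg Q\le\pi/3$, and Eq. (16) gives the upper bound.

For the lower bound set $N^2=\int|h|^2|w|^{-1}dz$ and $M^2=\int|w|u'^2dz$. Equation (17) and the Schwarz inequality give

$$\tfrac{\sqrt3}2N^2\le\mathrm{Re}(e^{-i\pi/6}Q)\le|Q|\le NM .$$

It follows that $|Q|\le2M^2/\sqrt3$, and so $\mathrm{Im}\,Q\le\frac{\sqrt3}{2}|Q|\le M^2$.

Now substitute $s=\omega^2(1-w^3)/\kappa^2$, which runs from 0 to $\infty$. Then $W=\kappa^2(1+s)$, $dz=\delta\,ds/s$ and $|w|^3\le(1+s)/\omega^2$. Therefore

$$M^2=\frac1{\delta\kappa^4}\int_0^\infty\frac{|w|\,s\,ds}{(1+s)^4}\le\frac1{\delta\kappa^4\omega^{2/3}}\int_0^\infty\frac{s\,ds}{(1+s)^{11/3}}=\frac9{40\,\delta\kappa^4\omega^{2/3}} .$$

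This proves the lower bound. Letting $\delta\to\infty$ shows that $\pi$ is optimal. ∎

### 4. Results and Conclusions

We first show that a peak forms although there is no mode. Take the undamped Fermi profile and $0<\omega<1$. On the physical axis, Eq. (3) gives $\mathrm{Im}(\bar ph)'=\mathrm{Im}\,p$. Integrating and using Eqs. (11) and (12), we find

$$\mathrm{Im}\,d_\perp=\omega\kappa^2\,|I/J|^2,\qquad I=\int_{-\infty}^\infty p_-\,dz. \tag{18}$$

All the absorbed energy thus leaves as sound along the tail. The rapid tail oscillations noted in Ref. [8] have a vanishing field amplitude, but their energy flux is constant.

As $\omega\to1$, the bulk contributes $1/\kappa+O(1)$ to $I$. The tail contributes $O(1)$, because $p_-=O(1/w)$ uniformly. Hence $\mathrm{Im}\,d_\perp>0$ just below $\omega=1$. On the other hand, Eqs. (6), (7) and (15) bound the absorbed fraction by

$$\frac{4\pi a\delta\,\omega\cos\theta}{\cot^2\theta+\omega^2/(1-\omega^2)},$$

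which vanishes at $\omega=0$ and at $\omega=1$. **The absorption therefore has a maximum strictly below $\omega_p$, for every width and every oblique angle, while the response has no pole.** It also has no resonant enhancement over the local value $\pi\delta$, which is about 2.07 a.u. for the aluminum profile of Ref. [8].

The dependence on angle follows from Eq. (6) alone.

**Theorem 3.** *Let $T\ge0$ be smooth and not identically zero on a subinterval of $(0,1)$, and let $0<\theta_1<\theta_2<\pi/2$. Suppose that $Y_j=Y(\cdot,\theta_j)$ attains its maximum on this interval at an interior point $\omega_j$. Then $\omega_2<\omega_1$. If in addition $-(\ln Y_1)''\ge\sigma^{-2}$ on $[\omega_2,\omega_1]$, then*

$$\omega_1-\omega_2\le\frac{2\sigma^2}{\omega_2(1-\omega_2^2)}. \tag{19}$$

*Proof.* We have $Y_2=rY_1$, where $r$ is a positive constant times $(\cot^2\theta_1+\rho)/(\cot^2\theta_2+\rho)$. Its logarithmic derivative satisfies

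$$0<-(\ln r)'=\frac{\rho'}{\cot^2\theta_2+\rho}-\frac{\rho'}{\cot^2\theta_1+\rho}<\frac{\rho'}\rho=\frac2{\omega(1-\omega^2)} .$$

Since $r$ decreases, $Y_2(\omega)<Y_2(\omega_1)$ for $\omega>\omega_1$. Also $Y_2'(\omega_1)=r'(\omega_1)Y_1(\omega_1)<0$. Hence $\omega_2<\omega_1$.

At $\omega_2$ we have $(\ln Y_1)'=-(\ln r)'$, while $(\ln Y_1)'=0$ at $\omega_1$. Integrating the bound on $(\ln Y_1)''$ between these points gives Eq. (19). ∎

The direction of the drift is the one found in Ref. [8]. It is the same whether or not $T$ contains a resonance, so it cannot identify the nature of the peak. Its size is at most quadratic in the width $\sigma$. The visible drift in indium and the absence of a resolved drift in aluminum, which Ref. [8] regarded as contradictory, therefore need not conflict.

As an illustration, the featureless choice $T\propto\omega^3$ puts the peak at the root of

$$3(1-\omega^2)\left[\omega^2+(1-\omega^2)\cot^2\theta\right]=2\omega^2 .$$

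This gives $0.775\,\omega_p$ at $45^\circ$ and $0.91\,\omega_p$ at $15^\circ$. The numerical values reported in Ref. [8] for these angles are $0.77\,\omega_p$ and $0.92\,\omega_p$. We chose the exponent to match the first value and did not derive it.

The scope of these results is as follows. They concern the long-wavelength limit, in which $d_\perp$ is defined. Appendix A extends Theorem 1 to the retarded equations on any compact frequency set for sufficiently small $v_F/c$, without computing the threshold. The existence of a peak is proved for the total absorption. For emission from a single initial state it remains the numerical finding of Ref. [8]. Nothing here excludes the multipole mode of a real surface [4,5], or of a hydrodynamic profile that terminates [3].

In conclusion, hydrodynamic theory with a Fermi profile has no multipole plasmon, however diffuse the surface is. Its absorption peak comes from a pole-free surface response multiplied by the Fresnel factor. A hydrodynamic peak therefore does not imply a mode, and the inference of Ref. [7] does not extend to soft profiles. Neither the presence of the peak nor the direction of its angular drift can decide whether a measured feature is a multipole plasmon.

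### Appendix A

We use Levinson's method of asymptotic integration, in the form that allows nearly equal exponents [15]. For a system $\mathbf y'=(\Lambda+S)\mathbf y$ with $\Lambda=\mathrm{diag}(\lambda_k)$, a solution $\mathbf y=\exp(\int\lambda_j)\mathbf V$ is obtained from

$$V_k(t)=\delta_{jk}+\int_{t_k}^t\exp\left[\int_\tau^t(\lambda_k-\lambda_j)\right](S\mathbf V)_k(\tau)\,d\tau. \tag{A1}$$

When this map is a uniform contraction on bounded functions, its solution is holomorphic in the parameters.

*Sound waves in the tail.* In the variables $y=wp$ and $v=h/w+p/G_\infty$, Eq. (10) becomes

$$\frac d{dw}\begin{pmatrix}y\\v\end{pmatrix}=\left[G_\infty\begin{pmatrix}0&1\\-\omega^2&0\end{pmatrix}+O(|w|^{-3/2})\right]\begin{pmatrix}y\\v\end{pmatrix}. \tag{A2}$$

Take $\lambda_j=i\omega G_\infty$ and start both integrals at $w+i\infty$. For $\mathrm{Re}\,\omega>0$ the kernels are bounded, and the remainder integrates to $O(|w|^{-1/2})$ uniformly in the quadrant. This proves Eq. (11).

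Along paths on which $\mathrm{Im}(\omega w)$ does not decrease, Gronwall's inequality bounds $(y,v)$ for any solution by $C|e^{-i\omega G_\infty w}|$. Since $dz/dw=O(|w|^{-1})$, Eq. (12) then gives $p=O(|w|^{-3})$ and $h=O(|w|^{-1})$ where $\mathrm{Im}(\omega w)\ge c|w|$. For real $\omega$ it gives $p=O(|w|^{-1})$ in the whole quadrant. The continued $d_\perp$ thus agrees with the real-axis integral used in Eq. (18).

*Retardation.* Assume the hypotheses of Theorem 1. Fix $0<\theta<\pi/2$ and a compact set $K\subset\mathcal D_\gamma$. We show that for small $a$ the solution of Eq. (2) has no pole in $K$, and that it differs from its limit by $O(a)$ on bounded $z$ intervals. It suffices to work near one point of $K$.

In $\mathcal D_\gamma$ the number $\omega(\omega+i\gamma)$ is never in $(-\infty,0]$ or $[1,\infty)$. Hence $\epsilon\notin[0,\infty)$, and $\varkappa$ is holomorphic and nonzero. Moreover,

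$$(\epsilon\cos\theta)^2-\varkappa^2=(\epsilon-1)(\epsilon\cos^2\theta-\sin^2\theta)\ne0. \tag{A3}$$

In the bulk, the coefficients of Eq. (2) converge exponentially. The limiting eigenvectors $(P_z,H,D,E)$ are

$$(\pm\mu,\ \kappa^2,\ 0,\ -iq),\qquad(\epsilon\sin\theta/\kappa^2,\ 0,\ \epsilon\sin\theta,\ \pm\varkappa).$$

Their exponents are $\pm\mu=\pm(\kappa^2+q^2)^{1/2}$ and $\mp ia\omega\varkappa$. They remain independent at $a=0$.

In the tail, form $y$ and $v$ from $(P_z,H)$ as above. Up to a remainder $O(|w|^{-3/2})$, the system splits into the two sound waves and two light waves. The latter have $(D,E)=(1,\mp\cot\theta)$ and exponents $\pm iq\cot\theta\,dz/dw$.

Apply Eq. (A1) with $t=-z$ in the bulk, and along $w=w_0+it$ with large real $w_0$ in the tail. For a light solution, start the integral for the decaying longitudinal component at a finite point far out, so that its kernel decays. Start all other integrals at infinity. Their kernels are at most $Ce^{C|az|}$ in the bulk and $C|w|^{C|a|}$ in the tail, which the remainders dominate for small $a$. Equation (A1) is therefore a contraction, and the solutions are holomorphic in $(\omega,a)$.

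For $\mathrm{Im}\,\omega>0$ the tail construction works throughout the quadrant with vertex $w_0$, using straight paths from $w_0$ and vertical paths from infinity. The light solutions thus contain no incoming sound on the physical axis, as causality requires.

The scattering problem matches the incident wave to four solutions: the two that decay in the bulk, the outgoing sound wave and the reflected light wave. At $a=0$ the longitudinal pair has $D=E=0$. The light pair has the constant values $(D,E)=(\epsilon\sin\theta,\varkappa)$ and $(1,-\cot\theta)$. The determinant of the four is then block triangular and equals, up to a nonzero normalization,

$$J(\omega)\,(\epsilon\cos\theta+\varkappa).$$

This does not vanish, by Theorem 1 and Eq. (A3), so the determinant remains nonzero for small $a$. Cramer's rule gives a solution holomorphic in $(\omega,a)$, which reduces to Eqs. (5) and (12) at $a=0$. This proves both assertions.
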